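\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\laut}{LAut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Lie automorphisms of incidence algebras via centralizers]
{Lie automorphisms of incidence algebras\\ via centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fornaroli--Khrypchenko--Santulo description of
the Lie automorphisms of the incidence algebra $I(X,K)$ of a finite connected
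poset $X$ over a field $K$. We also show that in characteristic $2$ the
admissibility condition in this description has to be read modulo $2$.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Lie automorphism} of an associative algebra is a linear bijection of
the algebra that respects the commutator $[a,b]=ab-ba$. It is \emph{proper} if
it differs by a central-valued linear map from an automorphism or from the
negative of an anti-automorphism. The problem of reducing Lie maps to
associative ones in this way goes back to Hua~\cite{Hua} for matrix rings and
was studied by Martindale~\cite{Martindale} for prime rings. Upper triangular
matrices were treated by {\DJ}okovi\'c~\cite{Dokovic}, Cao~\cite{Cao}, and
Marcoux and Sourour~\cite{MS}.

Fornaroli, Khrypchenko and Santulo~\cite{FKS} found that the incidence algebra
$I(X,K)$ of a finite connected poset can have non-proper Lie automorphisms,
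and they determined the whole group. It is the semidirect product of a group
of inner automorphisms and the group of \emph{elementary} Lie
automorphisms~\cite[Theorem~4.15]{FKS}, and the latter are parametrized by
certain triples $(\theta,\sigma,c)$~\cite[Theorem~5.18]{FKS}. This description
is the starting point of~\cite{FKS2,FKS4}. Its proof, the only one known to
us, studies the lower central series of the radical and the Lie ideals inside
the radical, shows that the leading part of a Lie automorphism is again a Lie
automorphism, and then identifies the kernel of the passage to leading parts.

We prove both theorems without any of these steps. The diagonal subalgebra is
its own centralizer, hence so is its image under a Lie automorphism. But a
centralizer is an \emph{associative} subalgebra, and this gives at once an
element conjugating the image back to the diagonal. The triple is then read
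off from the common eigenvectors of the diagonal. The proof uses only linear
algebra and depends on no result of the papers cited.

One point of the statement needs care. The admissibility of $\theta$ is
defined in~\cite{FKS} by equalities of integers, whereas the argument
in~\cite[Remark~5.10]{FKS} gives these equalities only in $K$. We prove that
they do hold in $\Z$ when $\ch K\ne 2$, so that the theorem is true exactly as
stated there. When $\ch K=2$ the literal statement is false, and we prove it
with the equalities read in $K$.

Several ingredients are known. The conjugating element below is the usual one
from the Wedderburn--Malcev theorem, and it also appears
in~\cite[Proposition~4.14]{FKS}. The connection between Cartan subalgebras and
the associative structure, which lies behind our first step, was studied in
general by Siciliano~\cite{Siciliano}. For maps already assumed to preserve
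the diagonal, \cite[Subsection~3.1]{FKS3} extracts $\theta$ from centralizers
of diagonal elements, and we borrow from there the counting of commuting
pairs. Summation along walks is taken from~\cite{FKS}, and the comparison of
spanning trees is a standard device in the theory of regular
matroids~\cite{Oxley}.

Section~\ref{sec-prelim} fixes the notation. In Section~\ref{sec-decomp} we
split off the inner automorphisms. Section~\ref{sec-elementary} describes the
remaining factor, and ends with the main result (Theorem~\ref{main}) and the
counterexample in characteristic $2$ (Example~\ref{crown}).

\section{Preliminaries}\label{sec-prelim}

\subsection{Posets}

Throughout, $X=\{x_1,\dots,x_n\}$ is a finite poset and
$X^2_<=\{(x,y):x<y\}$. For $x\le y$ let $l(x,y)$ be the largest $m$ for which
there is a chain $x=u_0<\dots<u_m=y$. We say that $y$ \emph{covers} $x$ if
$l(x,y)=1$. A \emph{walk} is a sequence $u_0,\dots,u_m$ in which, of any two
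consecutive terms, one covers the other. It is \emph{closed} if $u_0=u_m$. We
assume that $X$ is \emph{connected}, that is, any two elements are joined by a
walk. We also assume that $n>1$, since Theorem~\ref{main} is obvious for
$n=1$.

\subsection{Incidence algebras}

Let $K$ be a field. The \emph{incidence algebra} $A=I(X,K)$ has the basis
$\{e_{xy}:x\le y\}$, where $e_{xy}e_{uv}$ is $e_{xv}$ if $y=u$ and $0$
otherwise. Put $e_x=e_{xx}$, so that $\delta=\sum_x e_x$ is the identity. Let
$D$ be the span of the $e_x$, and let $J$ be the span of $B=\{e_{xy}:x<y\}$.
Then $A=D\oplus J$, the ideal $J$ is nilpotent, and the projection
$f\mapsto f_D$ onto $D$ is an algebra homomorphism. For $h\in D$ we write
$h(x)$ for the coefficient of $e_x$. With $(\ad f)(g)=[f,g]$, we have
\[
(\ad h)(b)=\alpha_b(h)\,b,\quad\text{where }\alpha_b(h)=h(x)-h(y),
\]
for all $h\in D$ and $b=e_{xy}\in B$. We record four elementary facts.

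\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The value $\alpha_{e_{xy}}(e_z)$ is non-zero exactly when
$z\in\{x,y\}$. So, in every characteristic, the functionals $\alpha_b$ are
non-zero and pairwise distinct. Hence $D$ is its own centralizer in $A$, and a
common eigenvector of $\ad D$ outside $D$ is a multiple of an element of $B$.

\item\label{F2} The span of all commutators is $J$, because $A/J$ is
commutative and $e_{xy}=[e_x,e_{xy}]$ for $x<y$.

\item\label{F3} As $X$ is connected, an element of $D$ commutes with $J$ if
and only if it lies in $K\delta$.

\item\label{F4} Two elements of $B$ fail to commute exactly when they are
$e_{xy}$ and $e_{yz}$, in some order, for a chain $x<y<z$. Call the elements
$e_{u_iu_{i+1}}$ the \emph{links} of a chain $u_1<\dots<u_m$. Then
\[
e_{u_1u_m}=[\dots[e_{u_1u_2},e_{u_2u_3}],\dots,e_{u_{m-1}u_m}],
\]
so the $e_{uv}$ with $v$ covering $u$ generate $J$ as a Lie algebra.
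\end{enumerate}

The group of Lie automorphisms of $A$ is denoted by $\laut(A)$. The
conjugations $\xi_\beta(f)=\beta f\beta^{-1}$ with $\beta\in\delta+J$ form a
subgroup $\inn_1(A)$. Let $L_i$ be the span of the $e_{xy}$ with $l(x,y)=i$. A
Lie automorphism is \emph{elementary} if it preserves every $L_i$, $i\ge0$
(compare Remark~\ref{leading}). The elementary Lie automorphisms form a
subgroup $\widetilde{\laut}(A)$.

\section{Splitting off the inner automorphisms}\label{sec-decomp}

Let $G=\{\tau\in\laut(A):\tau(D)=D\}$. It will turn out that
$G=\widetilde{\laut}(A)$.

\begin{lemma}\label{monomial}
For each $\tau\in G$ there are a unique bijection $\theta:B\to B$ and a unique
map $\sigma:X^2_<\to K^*$ such that
\begin{equation}\label{eq-monomial}
e_{xy}\longmapsto\sigma(x,y)\,\theta(e_{xy}),\qquad x<y,
\end{equation}
is the restriction of $\tau$ to $J$. Moreover,
$\alpha_{\theta(b)}(\tau(h))=\alpha_b(h)$ for all $b\in B$ and $h\in D$.
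\end{lemma}

\begin{proof}
We have $[\tau(h),\tau(b)]=\alpha_b(h)\tau(b)$, so $\tau(b)$ is a common
eigenvector of $\ad D$ outside $D$. By~\ref{F1} it is a non-zero multiple of a
unique $\theta(b)\in B$, and comparing eigenvalues gives the last claim. Since
$\tau$ is injective and $B$ is finite, $\theta$ is a bijection.
\end{proof}

\begin{proposition}\label{semidirect}
We have $\laut(A)=\inn_1(A)\rtimes G$.
\end{proposition}

\begin{proof}
Let $\varphi\in\laut(A)$ and $H=\varphi(D)$. By~\ref{F1}, $H$ is its own
centralizer, so it is an associative subalgebra of $A$. By~\ref{F2},
$\varphi(J)=J$, so $A=H\oplus J$. Thus $f\mapsto f_D$ is an isomorphism of
associative algebras $H\to D$, and the preimages $f_x\in H$ of the $e_x$ are
orthogonal idempotents spanning $H$. The element $\beta=\sum_x f_xe_x$
satisfies
\[
\beta_D=\delta,\qquad f_x\beta=f_xe_x=\beta e_x .
\]
Hence $H=\xi_\beta(D)$ and $\xi_\beta^{-1}\circ\varphi\in G$. This proves that
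$\laut(A)=\inn_1(A)\,G$.

If $\beta\in\delta+J$ and $\xi_\beta\in G$, then
$\xi_\beta(h)=\xi_\beta(h)_D=h$ for all $h\in D$. So $\beta\in D$
by~\ref{F1}, that is, $\beta=\delta$. The two subgroups therefore intersect
trivially.

It remains to see that $G$ normalizes $\inn_1(A)$. The elements $\delta+tb$,
with $t\in K$ and $b\in B$, generate the group $\delta+J$: each element of
$\delta+J^i$ is congruent modulo $J^{i+1}$ to a product of them, and $J$ is
nilpotent. Since $bAb=0$, we have $\xi_{\delta+tb}=\id+t\ad b$. Conjugation by
$\tau\in G$ turns this map into $\id+t\ad\tau(b)$, which has the same form by
Lemma~\ref{monomial}.
\end{proof}

\section{Elementary Lie automorphisms and their triples}\label{sec-elementary}

We first determine when~\eqref{eq-monomial} is a Lie automorphism of $J$, and
then when it extends to $A$. The answers are expressed in the following terms
from~\cite{FKS}.

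\begin{definition}
A bijection $\theta:B\to B$ is \emph{monotone on maximal chains} if to every
maximal chain $u_1<\dots<u_m$ there corresponds a maximal chain
$v_1<\dots<v_m$ with
\begin{equation}\label{eq-monotone}
\begin{aligned}
\text{either}\quad&\theta(e_{u_iu_j})=e_{v_iv_j}&&\text{for all }i<j,\\
\text{or}\quad&\theta(e_{u_iu_j})=e_{v_{m-j+1}v_{m-i+1}}&&\text{for all }i<j.
\end{aligned}
\end{equation}
A map $\sigma:X^2_<\to K^*$ is \emph{compatible} with $\theta$ if, for all
$x<y<z$,
\[
\sigma(x,z)=
\begin{cases}
\phantom{-}\sigma(x,y)\sigma(y,z)&\text{when }
 \theta(e_{xz})=\theta(e_{xy})\theta(e_{yz}),\\
-\sigma(x,y)\sigma(y,z)&\text{when }
 \theta(e_{xz})=\theta(e_{yz})\theta(e_{xy}).
\end{cases}
\]
\end{definition}

\begin{lemma}\label{radical}
Let $\theta:B\to B$ be a bijection and $\sigma:X^2_<\to K^*$ a map. The linear
bijection $\psi$ of $J$ given by~\eqref{eq-monomial} preserves commutators if
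and only if $\theta$ is monotone on maximal chains and $\sigma$ is compatible
with $\theta$.
\end{lemma}

\begin{proof}
Suppose first that $\theta$ is monotone on maximal chains. Any $x<y<z$ lie in
a maximal chain, so one of the products $\theta(e_{xy})\theta(e_{yz})$ and
$\theta(e_{yz})\theta(e_{xy})$ is $\theta(e_{xz})$ and the other is $0$. Hence
the equalities $\psi(e_{xz})=[\psi(e_{xy}),\psi(e_{yz})]$ say precisely that
$\sigma$ is compatible with $\theta$. Also, $\theta\times\theta$ maps the
finite set of non-commuting pairs in $B\times B$ into itself, hence onto
itself, and so it maps commuting pairs to commuting pairs. Thus, for such
$\theta$, the map $\psi$ preserves commutators if and only if $\sigma$ is
compatible with $\theta$.

It remains to prove monotonicity when $\psi$ preserves commutators. Take any
chain $u_1<\dots<u_m$ with $m\ge2$, and put $b_i=\theta(e_{u_iu_{i+1}})$.
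By~\ref{F4},
\begin{equation}\label{eq-iterated}
[\dots[b_i,b_{i+1}],\dots,b_{j-1}]\in K^*\theta(e_{u_iu_j})
\qquad\text{for all }i<j.
\end{equation}
Expanding the case $(i,j)=(1,m)$, we see that the product of
$b_1,\dots,b_{m-1}$ in some order is non-zero. So these elements are, in some
order, the links of a chain $v_1<\dots<v_m$. The case $j=i+2$ shows that $b_i$
and $b_{i+1}$ are adjacent links. Therefore $b_1,\dots,b_{m-1}$ run through
the links either from bottom to top or from top to bottom, and
\eqref{eq-iterated} gives~\eqref{eq-monotone}. If $v_1<\dots<v_m$ lies in a
longer chain, the same argument applied to $\psi^{-1}$ and that chain produces
a longer chain containing $u_1<\dots<u_m$. So the former chain is maximal
whenever the latter is.
\end{proof}

\begin{definition}
Let $\theta:B\to B$ be a bijection and $z\in X$. For $u<v$ write
$e_{uv}=\theta(e_{xy})$ and define the integers
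\[
\omega_z(u,v)=-\omega_z(v,u)=
\begin{cases}
1,&z=x,\\
-1,&z=y,\\
0,&\text{otherwise.}
\end{cases}
\]
For a walk $\Gamma:u_0,\dots,u_m$ put
$\omega_z(\Gamma)=\sum_{i=0}^{m-1}\omega_z(u_i,u_{i+1})$. We call $\theta$
\emph{admissible} if $\omega_z(\Gamma)=0$ for all $z\in X$ and all closed
walks $\Gamma$, and \emph{$K$-admissible} if all these integers vanish in $K$.
\end{definition}

In the notation of~\cite[Definition~5.9]{FKS},
\[
\omega_z(\Gamma)=\bigl(s^+_{\theta,\Gamma}(z)-s^-_{\theta,\Gamma}(z)\bigr)
-\bigl(t^+_{\theta,\Gamma}(z)-t^-_{\theta,\Gamma}(z)\bigr),
\]
so ``admissible'' has the same meaning as there.

\begin{lemma}\label{extension}
Let $\psi$ be a Lie automorphism of $J$ of the form~\eqref{eq-monomial}, and
let $c=(c_1,\dots,c_n)\in K^n$. Then $\psi$ extends to a Lie endomorphism
$\tau$ of $A$ with
\[
\tau(D)\subseteq D\quad\text{and}\quad\tau(e_{x_i})(x_1)=c_i
\quad(1\le i\le n)
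\]
if and only if $\theta$ is $K$-admissible. The extension is unique, and it is
bijective if and only if $\sum_ic_i\ne0$.
\end{lemma}

\begin{proof}
A linear extension with $\tau(D)\subseteq D$ is a choice of elements
$h_z=\tau(e_z)\in D$. Since $D$ is commutative, $\tau$ preserves commutators
if and only if, for each $z$, the derivations $\ad h_z$ and
$\psi\circ\ad e_z\circ\psi^{-1}$ of the Lie algebra $J$ coincide. They
multiply $e_{uv}$ by $h_z(u)-h_z(v)$ and by $\omega_z(u,v)$, respectively. It
suffices to compare derivations on generators, so by~\ref{F4} the condition is
\begin{equation}\label{eq-potential}
h_z(u)-h_z(v)=\omega_z(u,v)\ \text{ in }K
\quad\text{whenever one of $u,v$ covers the other.}
\end{equation}
Summed along closed walks, \eqref{eq-potential} shows that $\theta$ must be
$K$-admissible. Summed along a walk $\Gamma$ from $x_1$ to $v$, it forces
\[
h_{x_i}(v)=c_i-\omega_{x_i}(\Gamma),
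\]
which proves uniqueness. Conversely, if $\theta$ is $K$-admissible, the
right-hand side does not depend on $\Gamma$, since one such walk followed by
the reverse of another is closed. We take this formula as the definition of
$h_{x_i}$, and~\eqref{eq-potential} follows by appending one step to $\Gamma$.

The kernel of $\tau$ lies in $D$. If $\tau(h)=0$, then $\psi([h,f])=0$ for all
$f\in J$, so $h\in K\delta$ by~\ref{F3}. Also $\tau(\delta)\in D$ commutes
with $\psi(J)=J$, so it is a multiple of $\delta$, and evaluation at $x_1$
gives $\tau(\delta)=(\sum_ic_i)\delta$. The last assertion follows.
\end{proof}

We denote this extension by $\tau_{\theta,\sigma,c}$. The next lemma is needed
only to pass from equalities in $K$ to equalities in $\Z$.

\begin{lemma}\label{integral}
If $\ch K\ne2$, then the bijection $\theta$ attached to any $\tau\in G$ is
admissible.
\end{lemma}

\begin{proof}
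Regard $e_{xy}\in B$ as an edge joining $x$ and $y$, and let
$r(e_{xy})\in\Z^X$ have the entry $1$ at $x$, the entry $-1$ at $y$ and zeros
elsewhere. Over any field, the vectors of a set of edges are independent if
and only if the set is a forest, since a cycle gives a relation and a
non-empty forest has a leaf. Write $b'=\theta^{-1}(b)$. The image of $r(b)$ in
$K^X$ is $(\alpha_b(e_z))_{z\in X}$, and $\alpha_{b'}=\alpha_b\circ\tau|_D$ by
Lemma~\ref{monomial}. So the families $(r(b))_{b\in B}$ and $(r(b'))_{b\in B}$
satisfy the same linear relations over $K$.

Choose a spanning tree $T\subseteq B$. Then $T'=\theta^{-1}(T)$ is a forest
with $n-1$ edges, hence also a spanning tree. The path in $T$ between the ends
of $b$ and the path in $T'$ between the ends of $b'$ give equalities in $\Z^X$
\[
r(b)=\sum_{t\in T}m_t\,r(t),\qquad r(b')=\sum_{t\in T}m'_t\,r(t'),\qquad
m_t,m'_t\in\{0,1,-1\}.
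\]
By the first paragraph $m_t=m'_t$ in $K$, and hence in $\Z$, because $0,1,-1$
are distinct in $K$. So the $\Z$-linear map defined on the independent vectors
$r(t)$, $t\in T$, by $r(t)\mapsto r(t')$ sends $r(b)$ to $r(b')$ for every
$b\in B$.

A closed walk $\Gamma$ with edges $b_i$ gives the relation
$\sum_i\varepsilon_ir(b_i)=0$, where $\varepsilon_i=1$ for a step up and
$\varepsilon_i=-1$ for a step down. Applying our map, we get
$\sum_i\varepsilon_ir(b_i')=0$. The entry of this sum at $z$ is
$\omega_z(\Gamma)$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a finite connected poset with $n$ elements, $K$ a field and
$A=I(X,K)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{main-i} We have $\laut(A)=\inn_1(A)\rtimes\widetilde{\laut}(A)$.
\item\label{main-ii} The map $(\theta,\sigma,c)\mapsto\tau_{\theta,\sigma,c}$
is a bijection onto $\widetilde{\laut}(A)$ from the set of triples in which
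$\theta:B\to B$ is a $K$-admissible bijection monotone on maximal chains,
$\sigma:X^2_<\to K^*$ is compatible with $\theta$, and $c\in K^n$ satisfies
$\sum_ic_i\ne0$.
\item\label{main-iii} If $\ch K\ne2$, then \ref{main-ii} also holds with
``admissible'' in place of ``$K$-admissible''.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{radical} and~\ref{extension}, each triple as in~\ref{main-ii}
defines an element $\tau_{\theta,\sigma,c}$ of $G$, and this element clearly
determines the triple. Conversely, given $\tau\in G$, take $\theta$ and
$\sigma$ from Lemma~\ref{monomial} and put $c_i=\tau(e_{x_i})(x_1)$. The same
two lemmas show that $(\theta,\sigma,c)$ is such a triple and that
$\tau=\tau_{\theta,\sigma,c}$.

In view of Proposition~\ref{semidirect}, \ref{main-i} and~\ref{main-ii} follow
once we know that $G=\widetilde{\laut}(A)$. One inclusion holds because
$L_0=D$. For the other, let $\tau_{\theta,\sigma,c}\in G$ and
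$\theta(e_{xy})=e_{uv}$. Extending a longest chain from $x$ to $y$ to a
maximal chain, we get $l(u,v)\ge l(x,y)$ from~\eqref{eq-monotone}. Since
$\theta$ permutes the finite set $B$, equality always holds. So
$\tau_{\theta,\sigma,c}$ preserves every $L_i$.

Finally, every admissible bijection is $K$-admissible, so \ref{main-iii}
follows from~\ref{main-ii} and Lemma~\ref{integral}.
\end{proof}

\begin{remark}\label{leading}
In~\cite{FKS} the elementary Lie automorphisms are introduced as the leading
parts $\widetilde\varphi$ of the maps $\varphi\in\laut(A)$, where
$\widetilde\varphi(f)$, for $f\in L_i$, is the component of $\varphi(f)$ in
$L_i$. This is the same class as ours. Indeed,
$\xi_\beta(f)-f\in\bigoplus_{k>i}L_k$ for $f\in L_i$ and $\beta\in\delta+J$,
so the leading part of $\xi_\beta\circ\tau_{\theta,\sigma,c}$ is
$\tau_{\theta,\sigma,c}$.
\end{remark}

The restriction on the characteristic in Theorem~\ref{main}\ref{main-iii}
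cannot be removed.

\begin{example}\label{crown}
Let $\ch K=2$, and let $X=\{1,2,3,4\}$ be the poset with
$B=\{e_{13},e_{14},e_{23},e_{24}\}$. Let $\theta$ interchange $e_{13}$ and
$e_{14}$ and fix $e_{23}$ and $e_{24}$. As noted in~\cite[Example~5.12]{FKS},
$\theta$ is not admissible: the closed walk $\Gamma:1,3,2,4,1$ has
$\omega_3(\Gamma)=2$. Nevertheless, consider the linear map $\tau$ that agrees
with $\theta$ on $B$ and satisfies
\[
\tau(e_1)=e_1,\qquad\tau(e_2)=e_2,\qquad\tau(e_3)=e_1+e_3,\qquad
\tau(e_4)=e_1+e_4.
\]
It is bijective and preserves $L_0=D$ and $L_1=J$. The Lie algebra $J$ is
abelian, and condition~\eqref{eq-potential} now says that $\tau(e_z)$ takes
different values at the ends of an edge $b$ exactly when $z$ is an end of
$\theta^{-1}(b)$. This is true: for $z=1,2,3,4$ both conditions select,
respectively, the edges
\[
\{e_{13},e_{14}\},\qquad\{e_{23},e_{24}\},\qquad\{e_{14},e_{23}\},\qquad
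\{e_{13},e_{24}\}.
\]
Thus $\tau$ is an elementary Lie automorphism whose bijection $\theta$ is not
admissible.
\end{example}

\end{document}
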